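\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setenumerate[1]{label=(\arabic*)}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Db}{\mathbb{D}}
\newcommand{\Ib}{\mathbb{I}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Vb}{\mathbb{V}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\icat}{\infty\text{-}\mathbf{Cat}}
\newcommand{\micat}[1][m]{\infty\text{-}\mathbf{Cat}^{+#1}}
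\newcommand{\mstrat}{\mathbf{Strat}^{+m}_{\mathrm V}}
\newcommand{\ind}{\text{Ind}}
\newcommand{\satind}{\text{Sat-Ind}}
\newcommand{\coind}{\text{Coind}}
\newcommand{\hatotimes}{\mathbin{\hat\otimes}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\Sus}{\mathrm{S}}

\begin{document}

\title{Quillen model structures and strictification\\ for marked strict $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Henry and Loubaton constructed left semi-model structures on marked strict $\infty$-categories, and left open whether they are Quillen model structures. For each of them, we construct a left proper combinatorial Quillen model structure on the same category and with the same weak equivalences. We show that no Quillen model structure with these weak equivalences can keep the original cofibrations, keep the original fibrant objects, or be monoidal for a Gray tensor product. In particular, the original question has a negative answer. Finally, we disprove the conjecture that the strictification of weak $(\infty,m)$-categories is conservative, for every $m\geq 2$.
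\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{HL}, Henry and Loubaton study the category $\micat$ of $m$-marked strict $\infty$-categories, for $m\in\Nb\cup\{\infty\}$. Their main theorem endows it with a monoidal combinatorial left semi-model structure $\micat_\ind$, called \emph{inductive}. They localize it to a \emph{saturated} structure $\micat_\satind$ and, for $m=\infty$, to a \emph{coinductive} structure $\micat[\infty]_\coind$.

We determine which parts of that theorem can be had in a Quillen model category, and we settle the conjecture stated in the introduction of \cite{HL}. We describe these two problems before stating the results.

\subsection{From Semi-Model Structures to Model Structures}

In a left semi-model category, an acyclic cofibration need only be a weak equivalence when its domain is cofibrant. Whether this restriction is needed for $\micat$ is left open in \cite[Remarks 2.44 and 2.45]{HL}. A general theorem of Bourke and Henry \cite{BH} connects $\micat_\ind$ to a Quillen model category by a zigzag of Quillen equivalences, but it changes the underlying category.

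We will see that the restriction is needed. The obstruction is a homology class of a small $2$-category, which is killed by every map making a certain arrow invertible. It disappears if new cells are only attached at the far end of a collar of marked arrows.

The use of collars goes back to the Dwyer maps of Thomason \cite{Tho}, which Barwick and Kan adapted to relative categories \cite{BK}. Their treatment by sieves in strict higher categories is due to Ara and Maltsiniotis \cite{AM}. The recent construction of Thomason model structures in all dimensions \cite{OAI} also glues Gray cylinders and covers a pushout by two sieves. We borrow this strategy. Those works detect weak equivalences with a nerve, whereas we will work with polygraphic resolutions.

\subsection{Is Strictification Conservative?}

The stratified Street nerve $N$ is part of a Quillen adjunction
\[ |-|\colon \mstrat \rightleftarrows \micat_\satind \colon N \]
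with the Verity model structure for $m$-complicial sets \cite[Theorem 4.57]{HL}. The left adjoint models the strictification of weak $(\infty,m)$-categories. Conjecture 1.1 of \cite{HL}, which goes back to Henry, asserts that it reflects weak equivalences.

For $m=0$ this is a form of Whitehead's theorem. Strong \cite{Strong} has proved conservativity for $(\infty,1)$-categories, for a strictification functor built from enriched categories. We show that the pattern stops there. The reason is the Eckmann--Hilton argument, which forces automorphisms of $2$-arrows to commute in a strict $\infty$-category when they need not commute in a weak one.

\subsection{Overview of the Paper}

Throughout, $m\in\Nb\cup\{\infty\}$ is fixed, and $\Wcal$ denotes the class of weak equivalences of any one of $\micat_\ind$, $\micat_\satind$ and (if $m=\infty$) $\micat[\infty]_\coind$. Section~\ref{sec:prelim} recalls what we need about these classes. Section~\ref{sec:model} proves:

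\begin{theorem}\label{th:A}
There is a left proper combinatorial Quillen model structure on $\micat$ whose class of weak equivalences is $\Wcal$. Its cofibrations are generated by the collars of Construction~\ref{cstr:collar}, and every finite marked polygraph is cofibrant in it. The identity functor is a left Quillen equivalence from it to the corresponding left semi-model structure.
\end{theorem}

This structure has fewer cofibrations and more fibrant objects than the original one, and it is not monoidal. In Section~\ref{sec:obstruction} we show that each of these changes is forced.

\begin{theorem}\label{th:B}
Some pushout of a generating anodyne cofibration of $\micat_\ind$ is not in $\Wcal$. Moreover, a Quillen model structure on $\micat$ with weak equivalences $\Wcal$ has none of the following properties:
\begin{enumerate}
\item the generating cofibrations of $\micat_\ind$ are cofibrations in it;
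\item all its fibrant objects are fibrant in $\micat_\ind$;
\item it satisfies the pushout-product axiom for the lax or for the pseudo Gray tensor product.
\end{enumerate}
In particular, no Quillen model structure has both the cofibrations and the fibrant objects of one of the three semi-model structures.
\end{theorem}

The same example shows that the canonical model structure of \cite{LMW} is not left proper (Corollary~\ref{cor:proper}). Section~\ref{sec:strict}, which is independent of Sections~\ref{sec:model} and~\ref{sec:obstruction}, proves:

\begin{theorem}\label{th:C}
Let $2\leq m\leq\infty$ and $k\in\Nb$. There is an inclusion $f\colon K\to K'$ of finite stratified simplicial sets, which is an isomorphism on $k$-skeleta, such that $|f|$ is a weak equivalence of $\micat_\satind$ and $f$ is not a weak equivalence of $\mstrat$.
\end{theorem}

So the conjecture fails even for maps that change nothing in a prescribed range of dimensions. We prove nothing about $m\leq1$; in particular we do not compare $|-|$ with the functor of \cite{Strong}. The general results on model categories that we use are stated in Appendix~\ref{sec:appendix}.

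\section{Marked $\infty$-Categories and Their Weak Equivalences}\label{sec:prelim}

\subsection{Recollections}

We use the notation of \cite{HL}. All $\infty$-categories are strict. The composite $x\#_ky$ is written in diagrammatic order, and identities $\Ib_x$ are omitted in whiskerings. An $m$-marked $\infty$-category is an $\infty$-category with a set of arrows of positive dimension which is closed under composition and contains the identities and all arrows of dimension $>m$.

We write $X^\sharp$ for the maximal marking. Globes $\Db_n$ have the minimal marking, and $\Db_n^t$ is $\Db_n$ with its top arrow marked. We put $I=\Db_1^\sharp=(0\to1)$, and $j_+\colon\Db_0\to I$ is the inclusion of $1$. Unless stated otherwise, $\otimes$ is the lax Gray tensor product. It agrees with the pseudo one when a factor is maximally marked. The forgetful functor $U\colon\micat\to\icat$ preserves colimits and sends both products to the Gray tensor product.

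The category $\micat$ is locally finitely presentable, and we use the following results.

\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} \cite[2.32, 2.34]{HL} In all three structures, the cofibrations are generated by the maps $i_n\colon\partial\Db_n\to\Db_n$ and $\Db_n\to\Db_n^t$. The cofibrant objects are the polygraphs with an arbitrary marking.
\item\label{H2} \cite[2.38, 2.40, 2.43]{HL} The structure $\micat_\ind$ is monoidal. Its \emph{generating anodyne cofibrations} are the pushout-products $j_+\hatotimes i$, with $i$ a generating cofibration. The right lifting property against them characterizes fibrant objects and fibrations between fibrant objects. A cofibration is acyclic if and only if it lifts against all fibrations between fibrant objects.
\item\label{H3} \cite[3.25, 3.33]{HL} In a fibrant object, every marked arrow has a marked inverse up to marked arrows. A map $p\colon X\to Y$ between fibrant objects is a weak equivalence if and only if it reflects marked arrows and, for each $\Db_n\to Y$ with a given lift of its boundary to $X$, there is an $n$-arrow of $X$ with that boundary whose image is connected to the given arrow by a marked $(n+1)$-arrow.
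\item\label{H4} \cite[3.38, 4.24]{HL} The structure $\micat_\satind$ is the left Bousfield localization at maps $s_n$ that add markings to finite polygraphs. Its fibrant objects are the fibrant objects that lift against the $s_n$. The structure $\micat[\infty]_\coind$ is the further localization at maps whose underlying functors are canonical acyclic fibrations between polygraphs.
\end{enumerate}

The words ``cofibration'', ``acyclic'' and ``fibrant'' refer to the semi-model structures unless we say otherwise. For Quillen model structures on $\micat$ we speak of \emph{trivial} (co)fibrations. We write $\epsilon\colon QX\to X$ for the functorial cofibrant replacement given by the small object argument.

\subsection{Filtered Colimits}

\begin{definition}
An object of $\micat$ is \emph{finite} if it is a finite polygraph whose marking is generated by finitely many arrows.
\end{definition}

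Finite objects are finitely presentable, and a cofibrant object is the filtered colimit of its finite sub-objects. Hence every map between cofibrant objects is a filtered colimit of maps between finite objects.

\begin{lemma}\label{lem:filtered}
\begin{enumerate}
\item The class $\Wcal$ is accessible, and closed under filtered colimits and retracts.
\item Let $f$ be a filtered colimit of maps $f_i$. If each morphism of arrows $f_i\to f$ factors through a weak equivalence of $\micat_\ind$, then $f$ is a weak equivalence of $\micat_\ind$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with the inductive and saturated cases. Let $R$ be the replacement given by the small object argument for the generating anodyne cofibrations, together with the $s_n$ in the saturated case. These maps and the generating cofibrations are maps between finite objects, so $T=RQ$ preserves filtered colimits. The object $TX$ is fibrant, and $X\leftarrow QX\to TX$ are in $\Wcal$. So $f\in\Wcal$ if and only if $Tf$ satisfies the conditions in \ref{H3}.

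These conditions say that $Tf$ is injective, in the arrow category, with respect to the squares
\[ (\Db_n\to\Db_n^t)\longrightarrow(\Db_n^t=\Db_n^t),\qquad (\partial\Db_n\to\Db_n)\longrightarrow(\Db_n\to\Db_{n+1}^t). \]
All these arrows are finitely presentable. The injectivity class is therefore accessible and closed under filtered colimits \cite[Proposition 4.7]{AR}, and so is its preimage under $T$. Closure under retracts follows from closure under filtered colimits. For (2), an injectivity problem for $Tf$ factors through some $Tf_i$. It thus factors through $Tw$ for a weak equivalence $w$, where it has a solution.

For the coinductive case, take the functor $T$ of the inductive case. Marking all coinductively invertible arrows of $TX$ gives a fibrant replacement in $\micat[\infty]_\coind$ \cite[4.19, 4.26, 4.27]{HL}. By \cite[4.29]{HL}, $f\in\Wcal$ if and only if $UTf$ is a canonical weak equivalence. Canonical weak equivalences are accessible, as the canonical model structure is combinatorial. They are closed under filtered colimits, since they are defined by essential surjectivity in each dimension and functors preserve coinductively invertible arrows. This proves (1) in the last case.
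\end{proof}

\section{The Quillen Model Structure}\label{sec:model}

In this section we exhibit a set of cofibrations along which pushouts preserve $\Wcal$, with no cofibrancy assumption, and we apply Smith's theorem to it.

\subsection{Gluing Along a Sieve}

\begin{notation}
Let $\Vb=(l\leftarrow c\to r)^\sharp$. For a map $Z\to\Vb$, we write $Z|_c$, $Z|_{cl}$ and $Z|_{cr}$ for its pullbacks to the full subcategories on $\{c\}$, $\{c,l\}$ and $\{c,r\}$.
\end{notation}

\begin{lemma}\label{lem:restriction}
The three restriction functors $\micat/\Vb\to\micat$ preserve colimits and acyclic fibrations. If $Z$ is cofibrant, then so is $Z|_c$, the maps from $Z|_c$ to $Z|_{cl}$ and $Z|_{cr}$ are cofibrations, and $Z=Z|_{cl}\amalg_{Z|_c}Z|_{cr}$.
\end{lemma}

\begin{proof}
Acyclic fibrations are stable under pullback. Each of the three subcategories is the fiber over $0$ of a map $\Vb\to I$. The functor $\micat/I\to\micat$ taking the fiber over $0$ has a right adjoint. It sends $C$ to $C$ with one new object $*$, lying over $1$, such that $\mathrm{Hom}(x,*)=\Db_0$ for all $x$ and $\mathrm{Hom}(*,x)=\emptyset$ for $x\in C$, all new arrows being marked. So the restrictions preserve colimits.

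Consider a generating cofibration lying over $\Vb$, and one of the three subcategories. If the $0$-target of the top arrow lies over the subcategory, then the restriction is the generating cofibration itself. Otherwise it is the identity of $\emptyset$ or of $\Db_0$. Now build a cofibrant $Z$ cell by cell, counting markings as cells. A cell with $0$-target over $c$ is attached to all of $Z|_c$, $Z|_{cl}$, $Z|_{cr}$ and $Z$. A cell with $0$-target over $l$ is attached only to $Z|_{cl}$ and $Z$, and similarly for $r$. The remaining claims follow by induction on the cells.
\end{proof}

\begin{prop}\label{prop:glue}
Let $f\colon Z\to Z'$ be a map over $\Vb$. If $f|_c$, $f|_{cl}$ and $f|_{cr}$ are in $\Wcal$, then so is $f$.
\end{prop}

\begin{proof}
The restrictions of $QZ\to Z$ and $QZ'\to Z'$ are acyclic fibrations, so the three restrictions of $Qf$ are in $\Wcal$. By Lemma~\ref{lem:restriction} and the gluing lemma~\ref{lem:cube}, $Qf\in\Wcal$.
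\end{proof}

\subsection{Collars}

\begin{construction}\label{cstr:collar}
For a map $g\colon A\to B$ between finite objects, let
\[ \Cyl(g)=(\Vb\otimes A)\amalg_{\{r\}\otimes A}B. \]
The \emph{collar} of $g$ is the map $\kappa_g\colon A=\{l\}\otimes A\to\Cyl(g)$. It is a cofibration by \ref{H2}.

The map $\Vb\to\Db_0$ induces $q\colon\Cyl(g)\to B$ with $q\kappa_g=g$. As $\{r\}\to\Vb$ is an acyclic cofibration of $\micat_\ind$, so is the section $B\to\Cyl(g)$ of $q$. Hence $q$ is a weak equivalence of $\micat_\ind$.
\end{construction}

\begin{lemma}\label{lem:retract}
For any map $A\to Y$, the map $i\colon Y\to Z=Y\amalg_{\{1\}\otimes A}(I\otimes A)$ is in $\Wcal$.
\end{lemma}

\begin{proof}
Let $p\colon Z\to Y$ be the retraction induced by $I\to\Db_0$. Let $\mu\colon I\otimes I\to I$ be the map given on objects by the maximum. The projection $I\otimes Y\to Y$ and the map $\mu\otimes A$ agree on $I\otimes\{1\}\otimes A$. They define $h\colon I\otimes Z\to Z$, which restricts to $\mathrm{id}_Z$ at $0$ and to $ip$ at $1$.

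Both inclusions $QZ\to I\otimes QZ$ are in $\Wcal$, and their composites with $h\circ(I\otimes\epsilon)$ are $\epsilon$ and $ip\epsilon$. By $2$-out-of-$3$, $ip\in\Wcal$. Since $pi=\mathrm{id}_Y$, the map $p$ is a retract of $ip$. So $p$, and hence $i$, is in $\Wcal$.
\end{proof}

\begin{prop}\label{prop:flat}
Let $g\colon A\to B$ be a map between finite objects, $A\to Y$ any map, and $w\colon Y\to Y'$ a map in $\Wcal$. Then $Y\amalg_A\Cyl(g)\to Y'\amalg_A\Cyl(g)$ is in $\Wcal$.
\end{prop}

\begin{proof}
Map $Z=Y\amalg_A\Cyl(g)$ to $\Vb$ by sending $Y$ to $l$, sending $B$ to $r$, and projecting $\Vb\otimes A$. The object $I\otimes A$ is obtained from $\{0\}\otimes A$ by attaching generators and markings whose $0$-targets lie over $1$ \cite[Proposition 2.13]{HL}. By the proof of Lemma~\ref{lem:restriction}, its fiber over $0$ is $A$. As restrictions preserve colimits, we get
\[ Z|_c=A,\qquad Z|_{cr}=(I\otimes A)\amalg_{\{1\}\otimes A}B,\qquad Z|_{cl}=Y\amalg_{\{1\}\otimes A}(I\otimes A). \]
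The same holds for $Y'$. So the induced map is an isomorphism on the first two restrictions. On the third it is in $\Wcal$, by Lemma~\ref{lem:retract} and $2$-out-of-$3$. We conclude by Proposition~\ref{prop:glue}.
\end{proof}

\begin{prop}\label{prop:inj}
A map $p\colon X\to Y$ with the right lifting property against all collars is in $\Wcal$.
\end{prop}

\begin{proof}
It is enough to show that $Qp$ is a weak equivalence of $\micat_\ind$. Write it as a filtered colimit of maps between finite objects. Let $g\colon A\to B$ be one of them, with structure maps $\alpha\colon A\to QX$ and $\beta\colon B\to QY$.

By hypothesis there is $h\colon\Cyl(g)\to X$ with $h\kappa_g=\epsilon\alpha$ and $ph=\epsilon\beta q$. As $\kappa_g$ is a cofibration, $h$ lifts to $\tilde h\colon\Cyl(g)\to QX$ with $\tilde h\kappa_g=\alpha$. Factor $(q,\mathrm{id})\colon\Cyl(g)\amalg_AB\to B$ as a cofibration into an object $D$, followed by an acyclic fibration $q'\colon D\to B$. The map
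\[ (Qp\circ\tilde h,\ \beta)\colon\Cyl(g)\amalg_AB\to QY \]
lifts the restriction of $\epsilon\beta q'\colon D\to Y$ through $\epsilon$. It therefore extends to a map $D\to QY$.

Thus $g\to Qp$ factors through the arrow $w\colon\Cyl(g)\to D$. This arrow is a weak equivalence because $q'w=q$, and Lemma~\ref{lem:filtered}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}]
Up to isomorphism, the collars form a set. Lemma~\ref{lem:filtered}(1) and Propositions~\ref{prop:flat} and~\ref{prop:inj} are the three hypotheses of Theorem~\ref{th:smith}, which provides the model structure.

The collar of $\emptyset\to B$ is $\emptyset\to B$, so finite objects are cofibrant in it. In particular the generating cofibrations have cofibrant domains. By Proposition~\ref{prop:barwick}, the generating trivial cofibrations can be chosen with cofibrant domains as well. Collars are cofibrations of the semi-model structure. So these generating trivial cofibrations are, for the semi-model structure, cofibrations in $\Wcal$ with cofibrant domain, hence acyclic cofibrations. The identity is therefore left Quillen, and it is a Quillen equivalence because the weak equivalences agree.
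\end{proof}

\section{Obstructions to Keeping More Structure}\label{sec:obstruction}

\subsection{Polygraphic Homology}

For an $\infty$-category $X$, let $\lambda X$ be the chain complex generated in degree $n$ by the $n$-arrows, subject to $[x\#_ky]=[x]+[y]$, with differential ``target minus source''. Identities vanish in $\lambda X$. If $X$ is a polygraph, then $\lambda X$ is free on its generators.

The functor $\lambda$ is left Quillen from the canonical model structure to non-negatively graded chain complexes. Its derived functor defines the \emph{polygraphic homology} $H_n(X)$ of M\'etayer \cite{Met}; see also \cite{Gue}. There is a natural map $H_n(X)\to H_n(\lambda X)$, which is an isomorphism when $X$ is a polygraph. The group $H_0(X)$ is free on the connected components of $X$. The homology of a marked $\infty$-category will be that of the underlying $\infty$-category.

\begin{lemma}\label{lem:homology}
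Maps in $\Wcal$ induce isomorphisms in homology.
\end{lemma}

\begin{proof}
The left adjoint $\lambda U$ preserves cofibrations. The map $j_+\hatotimes i_n$ adjoins two generators $x$ and $y$, where $x$ occurs once in the source of $y$ and not in its target \cite[Construction 3.5]{HL}. So $\lambda U$ sends it to an injection with cokernel $\Zb\xrightarrow{\sim}\Zb$. The other generating anodyne cofibrations are sent to isomorphisms.

All chain complexes are fibrant, so by \ref{H2} the functor $\lambda U$ is left Quillen on $\micat_\ind$. It sends the maps in \ref{H4} to quasi-isomorphisms, so it remains left Quillen on the two localizations \cite[Theorem A.8]{HL}. Therefore $\lambda UQ$, which computes homology, sends $\Wcal$ to quasi-isomorphisms.
\end{proof}

\subsection{A Class in Degree Three}

\begin{construction}
Let $Y$ be the $2$-category generated by two objects $0$ and $1$, two arrows $a,b\colon0\to1$ and a $2$-arrow $s\colon\Ib_1\to\Ib_1$, subject to
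\[ a\#_0s=\Ib_a,\qquad b\#_0s=\Ib_b. \]
So $Y(0,1)$ is the discrete category $\{a,b\}$, and $Y(1,1)$ has one object, with endomorphism monoid $\Nb$.

Let $P$ be the polygraph with the same generators and, instead of the relations, two $3$-generators $\sigma_a\colon a\#_0s\to\Ib_a$ and $\sigma_b\colon b\#_0s\to\Ib_b$. Both have boundary $-s$ in $\lambda P$, so $\sigma_a-\sigma_b$ is a cycle. We denote by $\zeta\in H_3(Y)$ the image of its class under the projection $P\to Y$.
\end{construction}

\begin{lemma}\label{lem:nonzero}
The class $\zeta$ is not zero.
\end{lemma}

\begin{proof}
Let $E$ be the groupoid with object set $\Nb$ and exactly one arrow $i\to j$ for all $i,j$. Addition makes it a commutative monoid in categories. Let $X$ be the $3$-category obtained from $Y$ by replacing the trivial category of endomorphisms of $a$ with $E$. The composition $\#_1$ on $E$ is addition. Whiskering by $s^n$ acts on $E$ by adding $n$, and acts trivially on $b$.

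Since $E$ is contractible, the projection $X\to Y$ is an acyclic fibration, and $H_3(X)\cong H_3(Y)$. The map $P\to Y$ lifts to $X$, by sending $\sigma_a$ to the arrow $1\to0$ of $E$ and $\sigma_b$ to an identity.

Define a function $c$ on the $3$-arrows of $X$ by $c(i\to j)=i-j$ on $E$, and by $c=0$ on the other $3$-arrows, which are identities. It is additive for $\#_0$, $\#_1$ and $\#_2$. As $(\lambda X)_4=0$, it defines a homomorphism $H_3(X)\to H_3(\lambda X)\to\Zb$. This homomorphism sends the class of $\sigma_a-\sigma_b$ to $1$.
\end{proof}

\begin{lemma}\label{lem:dies}
Let $F\colon Y\to Z$ be a functor. Suppose that $Z$ contains parallel $1$-arrows $x,y$ with target $F(0)$, and a $2$-arrow $\phi$ between $x\#_0F(a)$ and $y\#_0F(b)$, in either direction. Then $F_*\zeta=0$.
\end{lemma}

\begin{proof}
Exchanging $a$ and $b$ changes $\zeta$ to $-\zeta$, so we may assume that $\phi$ has source $x\#_0F(a)$. Adjoin to $P$ a new object, arrows $x,y$ from it to $0$, and a $2$-arrow $\phi\colon x\#_0a\to y\#_0b$. By the interchange law,
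\[ (x\#_0a\#_0s)\#_1\phi=\phi\#_0s=\phi\#_1(y\#_0b\#_0s). \]
So the $3$-arrows $(x\#_0\sigma_a)\#_1\phi$ and $\phi\#_1(y\#_0\sigma_b)$ are parallel. Adjoin a $4$-generator $\tau$ from the second to the first, and call the resulting polygraph $P'$.

The composite $P\to Y\to Z$ sends $\sigma_a$ and $\sigma_b$ to identities. It thus extends to $P'$, with $\tau$ sent to an identity. Since $\partial\tau=\sigma_a-\sigma_b$ in $\lambda P'$, the result follows.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem~\ref{th:B}]
The domain of $j_+\hatotimes i_1$ consists of three sides of a square: two marked sides and the side $\{1\}\otimes\Db_1$. Map them to $Y^\sharp$ by $\Ib_0$, $a$ and $b$ respectively. The pushout $Y^\sharp\to Y'$ adjoins an arrow $x\colon0\to0$ and a marked $2$-arrow $x\#_0a\to b$. It kills $\zeta$ by Lemma~\ref{lem:dies}, with $y=\Ib_0$. So it is not in $\Wcal$, by Lemmas~\ref{lem:homology} and~\ref{lem:nonzero}.

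Now fix a Quillen model structure with weak equivalences $\Wcal$.

If (1) holds, then $j_+\hatotimes i_1$ is a trivial cofibration in it, and so is its pushout $Y^\sharp\to Y'$. This is a contradiction.

If (2) holds, there is a map $F\colon Y^\sharp\to Z$ in $\Wcal$ with $Z$ fibrant in $\micat_\ind$. By \ref{H3} there is a $2$-arrow $F(a)^{-1}\#_0F(a)\to\Ib$. Whiskering it by $F(b)$, we can apply Lemma~\ref{lem:dies} with $x=F(b)\#_0F(a)^{-1}$ and $y$ an identity. So $F_*\zeta=0$, a contradiction.

Suppose that (3) holds, and let $\otimes$ be the tensor product in question. Factor $j_+\in\Wcal$ as a trivial cofibration $j\colon\Db_0\to J$, picking an object $o$, followed by a trivial fibration $J\to I$. The fiber of $J$ over $0$ is weakly equivalent to $\Db_0$, so it is not empty. Let $S$ be the set of objects of $J$ that have arrows both to and from $o$. It lies over $1$, so it does not contain all objects. But $J$ is connected, as $H_0(J)=\Zb$. Hence some $1$-arrow has exactly one end in $S$. Composing it with an arrow to or from $o$, we find either an arrow $e\colon o'\to o$ with no arrow $o\to o'$, or an arrow $e\colon o\to o'$ with no arrow $o'\to o$.

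In the first case, define $\chi\colon J\to I$ by sending an object to $1$ exactly when it receives an arrow from $o$. Then $\chi(e)$ is the non-trivial arrow of $I$. The domain of $j\hatotimes j$ is $J\amalg_{\Db_0}J$. Map it to $Y^\sharp$ by $a\circ\chi$ on one copy and $b\circ\chi$ on the other, and form the pushout $Y^\sharp\to Z$ of $j\hatotimes j$. By (3), it is in $\Wcal$. However, $e\otimes o$ and $o\otimes e$ become $a$ and $b$ in $Z$. So $e\otimes e$ becomes a $2$-arrow between $(o'\otimes e)\#_0a$ and $(e\otimes o')\#_0b$. By Lemma~\ref{lem:dies}, $\zeta$ is killed, a contradiction.

The second case is dual. Reversing $1$-arrows preserves polygraphs and acyclic fibrations, and only changes signs in $\lambda$. So Lemmas~\ref{lem:nonzero} and~\ref{lem:dies} have duals for $Y$ with its $1$-arrows reversed. We apply them to the map $\chi$ that sends an object to $0$ exactly when it has an arrow to $o$.

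The last claim of the theorem follows from (1) and Lemma~\ref{lem:joyal}.
\end{proof}

\begin{remark}
The proof of (2) shows that no map from $Y^\sharp$ to a fibrant object is in $\Wcal$. In particular, the comparison map from a cofibrant replacement of $Y^\sharp$ to a fibrant replacement of $Y^\sharp$ is not a weak equivalence. So the left and right semi-model structures of \cite[Remark 2.44]{HL} do have different weak equivalences.
\end{remark}

\begin{cor}\label{cor:proper}
The canonical model structure on $\icat$ is not left proper.
\end{cor}

\begin{proof}
Let $\tilde Y\to Y$ be a cofibrant replacement, and lift $a,b$ to parallel arrows of $\tilde Y$. Let $\tilde Y\to\tilde Y'$ be the cofibration adjoining $x$ and a $2$-arrow $x\#_0a\to b$. It is a homology isomorphism, since both objects are polygraphs and $\lambda\tilde Y'/\lambda\tilde Y$ is acyclic. The pushout of $\tilde Y\to Y$ along it is $\tilde Y'\to UY'$. If this were a weak equivalence, $Y\to UY'$ would be a homology isomorphism, but it kills $\zeta$.
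\end{proof}

\section{Strictification Is Not Conservative}\label{sec:strict}

In this section $m\geq2$. We use the elementary anodyne extensions of \cite{OR}: the complicial horn inclusions $\Lambda^i[n]\to\Delta^i[n]$, the thinness extensions $\Delta^i[n]'\to\Delta^i[n]''$, the triviality extensions in dimensions $>m$, and the saturation extensions $\Delta[l]\star\Delta[3]^{eq}\to\Delta[l]\star\Delta[3]^\sharp$. Recall that a simplex of $\Delta^i[n]$ is thin if it contains $\{i-1,i,i+1\}\cap[n]$. In $\Delta[3]^{eq}$, the edges $02$ and $13$ and all simplices of dimension $\geq2$ are thin.

The cofibrations of $\mstrat$ are the monomorphisms. The elementary anodyne extensions are acyclic cofibrations, and lifting against them characterizes fibrant objects and fibrations between fibrant objects \cite{Ver,Rie,OR}.

We construct the map $f$ of Theorem~\ref{th:C}, show that $|f|$ is a weak equivalence, and then detect $f$ by a cohomology theory.

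\subsection{The Counterexample}

In this subsection, a simplicial set is stratified by declaring thin its degenerate simplices and its simplices of dimension $\geq3$.

\begin{construction}
For a simplicial set $A$, let $\Sus A$ be obtained from $\Delta[1]\star A$ by collapsing $\Delta[1]\cup(\partial\Delta[1]\star A)$ to a point. Apart from the base point, its non-degenerate simplices are the $01\star u$, for $u$ non-degenerate in $A$. The functor $\Sus$ from simplicial sets to pointed stratified sets preserves colimits and monomorphisms. We denote its right adjoint by $\Omega$.
\end{construction}

One can think of $\Sus A$ as the free higher category on an $A$-indexed family of endomorphisms of an identity $1$-arrow.

\begin{lemma}\label{lem:kan}
The functor $\Omega$ sends fibrations between pointed fibrant objects of $\mstrat$ to Kan fibrations between Kan complexes.
\end{lemma}

\begin{proof}
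Let $n\geq1$ and $0\leq i\leq n$. In $\Delta[n+2]=\Delta[1]\star\Delta[n]$, we have
\[ \Lambda^{i+2}[n+2]=(\partial\Delta[1]\star\Delta[n])\cup(\Delta[1]\star\Lambda^i[n]). \]
A non-degenerate thin simplex of $\Delta^{i+2}[n+2]$ contains two vertices of $\Delta[n]$. It is therefore collapsed in $\Sus\Delta[n]$ or of dimension $\geq3$, and its image is thin in both cases. So $\Sus\Lambda^i[n]\to\Sus\Delta[n]$ is a pushout of a complicial horn inclusion, followed when $n\geq2$ by a pushout of a thinness extension. The claim follows by adjunction.
\end{proof}

The next construction is a simplicial form of a classical one, in which a cell is attached along an element of a group ring that has augmentation $1$ but is not a unit; compare \cite[Example 4.35]{Hat}.

\begin{construction}\label{cstr:AB}
Let $A$ be a finite simplicial set with one vertex $v$, whose fundamental group is free on two edges $\alpha,\beta$, and which has an edge $\gamma$ representing their commutator. For example, add to a wedge of two circles three edges and three triangles expressing $\alpha\beta$, $\beta\alpha$ and $\gamma$.

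Fix $k\geq3$. Attach $\Delta[k]\times\Delta[1]$ to $A$ along $\partial\Delta[k]\times\Delta[1]\to\Delta[1]\xrightarrow{\gamma}A$. The two ends of this prism become $k$-simplices $e_0,e_1$ with constant boundary. Then attach a $(k+1)$-simplex with faces $d_0=d_2=e_0$ and $d_1=e_1$, the other faces being constant. We call the result $B$.

The simplices of $B$ that are not in $A$ have dimension $\geq k$. The projection of the prism to $\Delta[1]$ defines a retraction $B\to A$.
\end{construction}

\begin{lemma}\label{lem:AB}
For a local system $L$ on $B$, $H^*(B,A;L)$ is the cohomology of the complex $2-\gamma\colon L_v\to L_v$, in degrees $k$ and $k+1$. If $A^+$ is obtained from $A$ by attaching a triangle that makes $\gamma$ null-homotopic, then $A^+\to B^+=B\amalg_AA^+$ is a weak homotopy equivalence.
\end{lemma}

\begin{proof}
As a relative CW complex, $(B,A)$ has the two $k$-cells $e_0,e_1$ and two $(k+1)$-cells. Up to signs, the cellular coboundary is $(u_0,u_1)\mapsto(u_1-\gamma u_0,\,2u_0-u_1)$. This gives the first claim. The map $A^+\to B^+$ is an isomorphism on $\pi_0$ and $\pi_1$. It is an isomorphism on cohomology with any local coefficients, because $2-\gamma$ now acts as the identity. So it is a weak homotopy equivalence.
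\end{proof}

\begin{construction}\label{cstr:K}
Let $K$ be obtained from $\Delta[2]\star A$ by collapsing
\[ \partial\Delta[2]\cup(\{0\}\star A)\cup(\Delta^{\{1,2\}}\star A) \]
to a point, and identifying the triangle $012$ with the triangle $02\star v$. The faces $\Delta^{\{0,2\}}\star A$ and $\Delta^{\{0,1\}}\star A$ induce two maps $x,y\colon\Sus A\to K$. We define
\[ f\colon K\to K'=K\amalg_{\Sus A}\Sus B \]
as the pushout of $\Sus A\to\Sus B$ along $y$.
\end{construction}

Informally, $x$ is a family of $2$-arrows, and $y$ is the composite of this family with its member at $v$. The map $f$ is an inclusion of finite stratified sets and an isomorphism on $(k+1)$-skeleta. It has a retraction, induced by $B\to A$.

\subsection{The Strict Side}

We will twice meet the following data on a simplex: objects $t_{hij}$ attached to its triangles, and isomorphisms
\[ \phi_{ghij}\colon t_{ghi}+t_{gij}\to t_{ghj}+t_{hij} \]
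attached to its tetrahedra. For a $4$-simplex, the \emph{pentagon equation} is
\begin{equation}\label{eq:pent}
(\phi_{1234}+1)\circ(\phi_{0134}+1)\circ(\phi_{0123}+1)=(\phi_{0124}+1)\circ(\phi_{0234}+1).
\end{equation}
Both sides go from $t_{012}+t_{023}+t_{034}$ to $t_{014}+t_{124}+t_{234}$, and each $1$ is the identity of the remaining summand.

\begin{lemma}\label{lem:EH}
Let $C$ be fibrant in $\micat_\satind$. For every map $K\to NC$, the map $A\to\Omega NC$ induced by $y$ sends $\gamma$ to a null-homotopic loop.
\end{lemma}

\begin{proof}
Let $c$ be the image of the base point. Let $\Gcal$ be the category whose objects are the $2$-arrows $\Ib_c\to\Ib_c$, and whose morphisms are the marked $3$-arrows modulo marked $4$-arrows. It is a groupoid by \ref{H3}. By the Eckmann--Hilton argument, $\#_0$ and $\#_1$ agree on it and define a strictly commutative monoidal structure $+$.

Consider simplices of $NC$ whose edges are all $\Ib_c$. We use the description of the orientals of dimension $\leq4$ in \cite{Street}. A triangle is an object of $\Gcal$. A thin tetrahedron is a marked $3$-arrow between $t_{012}+t_{023}$ and $t_{013}+t_{123}$. We let $\phi_{0123}$ be its class in $\Gcal$, or the inverse class, depending on the orientation convention. A thin $4$-simplex with thin $3$-faces is a marked $4$-arrow between the two composites of its faces. So five compatible thin tetrahedra bound a thin $4$-simplex if and only if \eqref{eq:pent} holds in $\Gcal$. In particular, applying this to the simplices $01\star u$ identifies $\Gcal$ with the fundamental groupoid of the Kan complex $\Omega NC$.

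We now regard $x$ and $y$ as functors from the fundamental groupoid of $A$ to $\Gcal$. Put $t=x(v)$, which is also the image of the triangle $012$. The tetrahedron $012\star v$ gives an isomorphism $\mu\colon t+t\to y(v)$. For an edge $e$ of $A$, equation \eqref{eq:pent} for $012\star e$ reads
\[ y(e)\circ\mu=\mu\circ(x(e)+1_t). \]
For automorphisms $g,h$ of $t$, strict commutativity gives $h+1_t=1_t+h$, and $1_t+h$ commutes with $g+1_t$. So $x(\alpha)+1_t$ and $x(\beta)+1_t$ commute. Hence $y(\alpha)$ and $y(\beta)$ commute, and $y(\gamma)$ is the identity.
\end{proof}

\begin{prop}\label{prop:strict}
The map $|f|$ is a weak equivalence of $\micat_\satind$.
\end{prop}

\begin{proof}
As $|f|$ is a cofibration between cofibrant objects, it suffices to show that it lifts against every fibration $p\colon C\to D$ between fibrant objects. Consider a lifting problem of $f$ against $Np$. By the definition of $K'$, it is enough to solve the induced lifting problem of $A\to B$ against $\Omega Np$. The latter is a Kan fibration between Kan complexes, by Lemma~\ref{lem:kan}.

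By Lemma~\ref{lem:EH}, the map $A\to\Omega NC$ extends to $A^+$. Together with $B\to\Omega ND$, this defines a lifting problem of $A^+\to B^+$ against $\Omega Np$. It has a solution by Lemma~\ref{lem:AB}, and we restrict this solution to $B$.
\end{proof}

\subsection{A Complicial Set of Finite Sets}

The following is the geometric nerve of the symmetric monoidal groupoid of finite sets, regarded as a doubly degenerate higher category; see \cite{CCG} for such nerves. We check the properties we need directly.

\begin{construction}
An $n$-simplex of $\Fb$ consists of sets $t_{hij}$ of the form $\{1,\dots,p\}$, $p\geq0$, for $0\leq h<i<j\leq n$, and of bijections $\phi_{ghij}$ as above, satisfying \eqref{eq:pent} on each $4$-dimensional face. Here $+$ is the disjoint union, with summands indexed by triangles. Simplicial operators act by reindexing, with empty sets on degenerate triangles and identities on degenerate tetrahedra.

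There is a unique edge, which is thin. A triangle is thin if its set is empty. All simplices of dimension $\geq3$ are thin.
\end{construction}

View $[n]$ as the set of vertices of a polygon. For an $n$-simplex of $\Fb$ and a triangulation $T$ of this polygon, let $t_T$ be the disjoint union of the sets attached to the triangles of $T$. The $\phi$'s give a bijection for each flip, that is, for each edge of the associahedron. The $2$-faces of the associahedron are pentagons, which commute by \eqref{eq:pent}, and squares, which commute because their two flips involve disjoint sets of triangles.

The \emph{ear} at $i$ is the triangle formed by $i$ and its two neighbors in the polygon. It contains $\{i-1,i,i+1\}\cap[n]$, so it is thin in $\Delta^i[n]$. Triangulations of the face $d_i$ correspond to triangulations containing this ear.

\begin{lemma}\label{lem:F}
The stratified set $\Fb$ is fibrant in $\mstrat$.
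\end{lemma}

\begin{proof}
Consider a horn $\Lambda^i[n]\to\Fb$. For $n\leq2$, it is filled by the constant simplex. For $n\geq3$, the set attached to the ear at $i$ is empty.
\begin{itemize}
\item If $n=3$, one triangulation consists of the ear and the missing face. We give the missing face the cardinality of the other triangulation, and choose any bijection.
\item If $n=4$, the missing bijection occurs exactly once in \eqref{eq:pent}, added to the identity of the ear. As the ear is empty, the equation can be solved for it.
\item If $n=5$, all the data are given and one pentagon equation is missing. The other five pentagons and the three squares of the $3$-dimensional associahedron commute, and they form a disc bounded by the last pentagon. So it commutes too.
\item If $n\geq6$, the horn contains the $4$-skeleton, and there is nothing to check.
\end{itemize}

The triviality extensions are immediate, as $m\geq2$. For the thinness and saturation extensions, only triangles matter. The only thinness extensions that mark a triangle have $n=3$. There three faces of a tetrahedron are empty, hence so is the fourth.

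A saturation extension marks triangles $w\star ij$, where $w$ is a vertex of $\Delta[l]$ and $ij$ is an edge of $\Delta[3]$. Let $p_{ij}$ be the cardinality attached to $w\star ij$. The triangles of $\Delta[3]^{eq}$ are thin, so $p_{hj}=p_{hi}+p_{ij}$ for $h<i<j$. Since $p_{02}=p_{13}=0$, all the $p_{ij}$ vanish.
\end{proof}

\begin{construction}
For a simplex $\sigma$ of $\Fb$, let $\|\sigma\|$ be the quotient of the disjoint union of all the $t_{hij}$ by the relations $z\sim\phi_{ghij}(z)$. A simplicial operator $\theta$ induces a map $\|\theta^*\sigma\|\to\|\sigma\|$, functorially in $\theta$.
\end{construction}

\begin{lemma}\label{lem:total}
For $n\geq2$, an $n$-simplex $\sigma$ and any triangulation $T$, the map $t_T\to\|\sigma\|$ is bijective. If the ear at $i$ is thin, then $\|d_i\sigma\|\to\|\sigma\|$ is bijective.
\end{lemma}

\begin{proof}
The $2$-skeleton of the associahedron is simply connected, so flips identify all the $t_T$ with a single set $t$. Two triangulations containing a given triangle are related by flips that do not involve it. This gives well-defined maps $t_{hij}\to t$. They are compatible with the $\phi$'s, so they define a map $\|\sigma\|\to t$.

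The composite $t_T\to\|\sigma\|\to t$ is bijective. The first map is also surjective, because all the $t_T$ have the same image in $\|\sigma\|$ and every triangle belongs to a triangulation. For the second claim, take $T$ containing the ear.
\end{proof}

In particular, degeneracy operators induce bijections between the sets $\|\sigma\|$. We put $\|\sigma\|=\emptyset$ in dimensions $0$ and $1$, in accordance with the definition.

\subsection{The Weak Side}

\begin{definition}
Let $Z_0\subset Z$ be stratified sets over $\Fb$. For a simplex $\sigma$ of $Z$, let $M(\sigma)$ be the free abelian group on the set $\|\sigma\|$ attached to its image in $\Fb$. An $n$-cochain is a family of elements $u(\sigma)\in M(\sigma)$, indexed by the $n$-simplices of $Z$, that vanishes on degenerate simplices and on $Z_0$. The differential is
\[ (\delta u)(\sigma)=\sum_i(-1)^i(d_i)_*\,u(d_i\sigma). \]
We write $H^*(Z,Z_0;M)$ for the cohomology of this complex.
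\end{definition}

This is the normalized complex of a cosimplicial abelian group, and triples give long exact sequences as usual.

\begin{lemma}\label{lem:invariant}
If $Z_0\to Z$ is an acyclic cofibration of $\mstrat$, then $H^*(Z,Z_0;M)=0$ for every map $Z\to\Fb$.
\end{lemma}

\begin{proof}
For a pushout of $\Lambda^i[n]\to\Delta^i[n]$, the cochain complex is $M(d_i\sigma)\to M(\sigma)$, where $\sigma$ is the new $n$-simplex. It is acyclic by Lemma~\ref{lem:total}. The other elementary anodyne extensions do not change the underlying simplicial set. A transfinite composite of pushouts of elementary anodyne extensions gives a continuous tower of surjections with acyclic kernels. So the claim holds for such \emph{cellular} maps.

In general, choose a cellular map $Z\to Z_1$ with $Z_1$ fibrant. By Lemma~\ref{lem:F}, the map to $\Fb$ extends to $Z_1$. Factor $Z_0\to Z_1$ as a cellular map $Z_0\to Z_2$ followed by a map that lifts against the elementary anodyne extensions. The second map is a fibration, as $Z_1$ is fibrant. So the acyclic cofibration $Z_0\to Z_1$ is a retract of $Z_0\to Z_2$ over $Z_1$, and hence over $\Fb$. Thus $H^*(Z_1,Z_0;M)$ and $H^*(Z_1,Z;M)$ both vanish, and the long exact sequence concludes.
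\end{proof}

\begin{prop}\label{prop:weak}
The map $f$ is not a weak equivalence of $\mstrat$.
\end{prop}

\begin{proof}
Let $\rho$ be the action of $\pi_1(A)$ on $\{1,2,3\}$ in which $\alpha$ and $\beta$ are two distinct transpositions. Then $\rho(\gamma)$ is a $3$-cycle. Let $\rho'$ be its extension to $\{1,\dots,6\}$ that fixes $4$, $5$ and $6$. We define a map $K\to\Fb$ by
\[ t_{012}=t_{02\star v}=\{1,2,3\},\qquad t_{01\star v}=\{1,\dots,6\}, \]
\[ \phi_{02\star e}=\rho(e),\qquad \phi_{01\star e}=\rho'(e)\qquad\text{for each edge $e$ of $A$}. \]
The bijection $\phi_{012\star v}\colon t_{012}+t_{02\star v}\to t_{01\star v}$ adds $3$ on the first summand and is the inclusion on the second.

The non-degenerate $4$-simplices of $K$ are the $02\star u$ and $01\star u$, for $u$ a triangle of $A$, and the $012\star e$. For the first two kinds, \eqref{eq:pent} says that $\rho$ and $\rho'$ respect the relation $u$. For the last kind, it says that $\phi_{012\star v}$ intertwines $1+\rho(e)$ and $\rho'(e)$, which holds. So the map is well defined. We extend it to $K'$ using the retraction $K'\to K$.

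The non-degenerate simplices of $K'$ that are not in $K$ are the $01\star u$, for $u$ non-degenerate in $B$ and not in $A$. The faces $d_0$ and $d_1$ of such a simplex are collapsed, and $d_{i+2}(01\star u)=01\star d_iu$. By Lemma~\ref{lem:total}, each vertex of $u$ identifies $\|01\star u\|$ with $\{1,\dots,6\}$, and these identifications differ by $\rho'$ along the edges of $u$. Therefore
\[ H^{*+2}(K',K;M)\cong H^*(B,A;L), \]
where $L$ is the local system $\Zb^6$ with monodromy $\rho'$.

The determinant of $2-\rho'(\gamma)$ is $2^3-1=7$. By Lemma~\ref{lem:AB}, $H^{k+3}(K',K;M)$ has order $7$. By Lemma~\ref{lem:invariant}, the cofibration $f$ is not a weak equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:C}]
We may assume $k\geq3$. Take the map $f$ of Construction~\ref{cstr:K}, and apply Propositions~\ref{prop:strict} and~\ref{prop:weak}.
\end{proof}

\appendix

\section{Results on Model Categories}\label{sec:appendix}

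The first statement is a form of Smith's theorem. It is Proposition A.2.6.13 of \cite{Lur}, numbered A.2.6.15 in later versions.

\begin{theorem}\label{th:smith}
Let $\mathcal C$ be a locally presentable category, $W$ a class of maps and $S$ a set of maps. Suppose that:
\begin{enumerate}
\item $W$ contains the isomorphisms, satisfies $2$-out-of-$3$, is closed under filtered colimits, and is generated under filtered colimits by a set;
\item for $A\to B$ in $S$, any map $A\to Y$ and any $Y\to Y'$ in $W$, the map $Y\amalg_AB\to Y'\amalg_AB$ is in $W$;
\item every map with the right lifting property against $S$ is in $W$.
\end{enumerate}
Then $\mathcal C$ has a left proper combinatorial model structure with weak equivalences $W$ and with cofibrations generated by $S$.
\end{theorem}

\begin{prop}[{\cite[Section 2]{Bar}}]\label{prop:barwick}
If a combinatorial model category has generating cofibrations with cofibrant domains, then it has generating trivial cofibrations with cofibrant domains.
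\end{prop}

The cofibrant objects of a left semi-model category form a category of cofibrant objects in the sense of Brown. The gluing lemma \cite[Lemma II.8.8]{GJ} therefore applies to them.

\begin{lemma}\label{lem:cube}
In a left semi-model category, a levelwise weak equivalence between two spans of cofibrations between cofibrant objects induces a weak equivalence of pushouts.
\end{lemma}

The last statement is an observation of Joyal \cite[Proposition E.1.10]{Joy}, whose proof also works for semi-model categories.

\begin{lemma}\label{lem:joyal}
Two left semi-model structures (for instance, Quillen model structures) with the same cofibrations and the same fibrant objects have the same weak equivalences.
\end{lemma}

\begin{proof}
The two structures have the same acyclic fibrations, hence the same cofibrant replacements and the same cylinders on cofibrant objects. In either structure, a map is a weak equivalence if and only if its cofibrant replacement induces bijections on left homotopy classes of maps into all fibrant objects.
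\end{proof}

\end{document}
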